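\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}

\title{Quantum representations whose kernels are not generated by Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the kernel of an $\mathrm{SO}(3)$ quantum representation need not be generated by powers of Dehn twists. There are counterexamples at every prime level $p\geq7$ and in every genus, and two marked points suffice once the genus is at least two.
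\end{abstract}

\maketitle

\section{Introduction}

For a prime $p\geq5$, the \emph{colors} of level $p$ are the integers $0,2,\ldots,p-3$. Let $S$ be a closed oriented surface of genus $g$ with marked points $q_1,\ldots,q_n$, colored by $\lambda=(\lambda_1,\ldots,\lambda_n)$. The $\mathrm{SO}(3)$ theory of level $p$ \cite{BHMV95} provides a finite-dimensional vector space $V(S,\lambda)$ and a projective representation of the pure mapping class group,
\[
\rho_\lambda\colon\PMod(S)\to\PGL(V(S,\lambda)).
\]
Its kernel contains the normal subgroup $N_p$ generated by the $p$th powers of all Dehn twists. For closed surfaces, every noncentral mapping class is detected at some level \cite{And06,FWW02}. At a fixed level, the basic problem is whether the evident relations are the only ones.

\begin{Que}\label{que:kernel}
Is $\ker\rho_\lambda$ generated by the powers of Dehn twists that it contains? In particular, is $\ker\rho_\lambda=N_p$?
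\end{Que}

One of the two integers $(p-3)/2$ and $(p-1)/2$ is a color; call it $c_p$.

\begin{Thm}\label{thm:main}
Let $p\geq7$ be prime, and suppose that $\lambda_1=p-3$ and $\lambda_2\neq c_p$. Assume that
\[
g\geq2,\ n\geq2;\qquad\text{or}\qquad g=1,\ n\geq3;\qquad\text{or}\qquad g=0,\ n\geq5,\ \lambda_3=\lambda_4.
\]
Then $(\ker\rho_\lambda)/N_p$ contains a nonabelian free group.

If moreover $n$ is even and every $\lambda_i$ equals $p-3$, then every multitwist in $\ker\rho_\lambda$ lies in $N_p$. In particular, both parts of Question~\ref{que:kernel} have a negative answer.
\end{Thm}

Here a \emph{multitwist} is a product of powers of Dehn twists about disjoint curves. The color $p-3$ is the $\mathrm{SO}(3)$ counterpart of the fundamental color, so the coloring in the last assertion is the one that extends the Jones representations to higher genus. For this coloring, the theorem covers every pair $(g,n)$ with $n\geq2$ even, except $(0,2)$, $(0,4)$ and $(1,2)$.

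Question~\ref{que:kernel} is most often asked for closed surfaces. We do not settle that case, nor the cases $n=1$ and $p=5$.

For closed surfaces, Detcherry and Santharoubane \cite{DS} confine the kernel to larger subgroups built from $N_p$ and the Johnson filtration. The representations with colored points are studied in \cite{DGS26}. Evidence for a positive answer comes from small surfaces. Funar and Kohno \cite{FK14} describe the three-strand Burau representation at roots of unity in terms of triangle groups, Dlugie \cite{Dlu24} finds the kernels of several further Burau specializations, and Deroin and Eynard \cite{DE22} uniformize several moduli spaces at level $5$. On the negative side, certain colorings of the sphere give the Burau representation on five or more strands, whose kernel contains Bigelow's braids \cite{Big99}. That observation needs the colors to single out one extreme summand. We know of no earlier counterexample in genus at least two.

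Our use of a Burau kernel is suggested by Ren's counterexample to the wrapping number conjecture \cite[Section~2.2]{Ren26}. Ren passes to the layer of the Temperley--Lieb algebra with a single cup, which is a Burau representation generated by rank-one operators. A braid in the Burau kernel makes two such operators commute, and this forces their product to vanish. We work with all summands of $V(S,\lambda)$ at once, and deduce commutation from a vanishing product. A four-holed sphere with a boundary circle of color $p-3$ carries only three-strand colored Burau representations. At a root of unity most of these have an unexpected kernel. Elements of that kernel, placed on two overlapping spheres, give operators $I+F_1$ and $I+F_2$ with $F_1F_2=F_2F_1=0$.

In Section~\ref{sec:Burau}, we find the Burau kernel. In Section~\ref{sec:trivial}, we use it to construct a subgroup $C$ of $\ker\rho_\lambda$. In Section~\ref{sec:nontrivial}, we show that $C$ is large modulo $N_p$ by recoloring the marked points, and we prove the assertion on multitwists.

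\begin{Rmk}\label{rmk:explicit}
With four points of color $p-3$, there is a short example. Let $\alpha$ enclose $q_1,q_3,q_4$ and let $\beta$ enclose $q_1,q_2$, with the two curves meeting twice. Choose $k$ and $l$ with $3k\equiv2$ and $2l\equiv3\pmod p$. If $g\geq1$ or $n\geq5$, then
\[
(T_\alpha^kT_\beta^l)^p\in\ker\rho_\lambda\smallsetminus N_p.
\]
At level $7$, this element is $(T_\alpha^3T_\beta^5)^7$. The verification is in Section~\ref{sbsec:explicit}.
\end{Rmk}

\subsection*{Statement on AI use}
This note was written by an AI model. The proofs use no computer calculation.

\section{The Burau kernel}\label{sec:Burau}

From now on, $p\geq7$ is prime. Let $A$ be the primitive $2p$th root of unity defining the theory, and set $\xi=-A$, a primitive $p$th root of unity. We treat a marked point as a boundary circle of prescribed color. We use the following standard facts from \cite{BHMV95}; see also \cite{GM07}.

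\begin{enumerate}
\item Cutting along disjoint curves splits $V(S,\lambda)$ into a direct sum indexed by the colorings of these curves. Each summand is the tensor product of the spaces of the pieces. Up to an overall scalar, a mapping class supported in one piece acts on the corresponding factor.
\item The space of a pair of pants with colors $(a,b,c)$ has dimension one if the triple is \emph{admissible}, meaning that it satisfies the triangle inequalities and $a+b+c\leq2p-4$. Otherwise this space is zero.
\item The Dehn twist $T_\gamma$ is represented by the operator $t_\gamma$ that multiplies by $\xi^{c(c+2)}$ wherever $\gamma$ has color $c$. On a subsurface of genus zero, these operators define a linear representation. In particular, they satisfy the lantern relation exactly.
\end{enumerate}

Put $m=(p-1)/2$. The \emph{label} of a color $c$ is the integer $x\in\{1,\ldots,m\}$ with $x\equiv\pm(c+1)\pmod p$. This is a bijection from colors to labels, under which $p-3$ has label $2$ and $c_p$ has label $m$. The twist eigenvalue for the label $x$ is $\xi^{x^2-1}$, and these $m$ numbers are distinct.

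The triple $(p-3,c,c')$ is admissible exactly when $c+c'\in\{p-3,p-1\}$. In terms of labels, $(2,x,x')$ is admissible exactly when $x$ and $x'$ are adjacent in the path $1,2,\ldots,m$ with a loop attached at $m$. In particular,
\begin{equation}\label{eq:loop}
(2,x,x)\text{ is admissible if and only if }x=m.
\end{equation}

\subsection{Four-holed spheres}\label{sbsec:four}
Let $X$ be a sphere with boundary circles $\partial_0,\partial_1,\partial_2,\partial_3$. Choose curves $\alpha_1,\alpha_2,\alpha_3$, where $\alpha_i$ separates $\partial_0\cup\partial_i$ from the other two circles, so that the lantern relation reads
\[
T_{\alpha_1}T_{\alpha_2}T_{\alpha_3}=T_{\partial_0}T_{\partial_1}T_{\partial_2}T_{\partial_3}.
\]
Give $\partial_0$ the label $2$, and give the other circles labels $\mathbf x=(x_1,x_2,x_3)$. Every label has at most two neighbors, so the resulting space $W_{\mathbf x}$ has dimension at most two.

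Suppose that $\dim W_{\mathbf x}=2$. Then $x_i\geq2$ for each $i$, and both neighbors of $x_i$ occur on $\alpha_i$. Modulo $p$ and up to sign, these neighbors are $x_i\pm1$. The operator $\xi^{-x_i^2}t_{\alpha_i}$ therefore has the two distinct eigenvalues $\xi^{\pm2x_i}$. The right side of the lantern relation acts by $\xi^{x_1^2+x_2^2+x_3^2}$, so the product of these three operators is $I$. We obtain a representation
\[
\psi_{\mathbf x}\colon\Delta=\langle a_1,a_2,a_3\mid a_1^p,\,a_2^p,\,a_3^p,\,a_1a_2a_3\rangle\to\SL(W_{\mathbf x}),
\qquad
a_i\mapsto\xi^{-x_i^2}t_{\alpha_i}.
\]
Each generator acts as a scalar plus a rank-one operator. Up to scalars, $\psi_{\mathbf x}$ is a reduced colored Burau representation on three strands, although the description above is all we need.

The group $\Delta$ is the Fuchsian triangle group generated by the rotations through $2\pi/p$ about the vertices of an equilateral hyperbolic triangle with angles $\pi/p$. In particular, its elements of finite order are conjugate to powers of the $a_i$ \cite{Bea83}.

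\subsection{Equal labels}\label{sbsec:equal}
We claim that if $x_1=x_2=x_3$, then $\psi_{\mathbf x}$ is injective modulo scalars and has Zariski dense image. This is the mechanism used in \cite{FK14}.

Write $\theta=\pi/p$. The side length $d$ of the triangle satisfies $\sin^2\theta\cosh d=\cos\theta+\cos^2\theta$. Lift the rotations $a_1$ and $a_2$ to matrices in $\SL_2(\R)$ of trace $-2\cos\theta$. The product of these matrices has trace
\[
2\cos^2\theta-2\sin^2\theta\cosh d=-2\cos\theta.
\]
Since $-2\cos\theta=2\cos(2\pi m/p)$, all three matrices have order $p$. They define a lift $\varphi\colon\Delta\to\SL_2(\R)$ of the Fuchsian action. This lift is injective modulo scalars and Zariski dense in $\SL_2(\C)$.

Under $\psi_{\mathbf x}$, the elements $a_1$, $a_2$ and $a_1a_2$ all have trace $\xi^{2x_1}+\xi^{-2x_1}$. Some field automorphism of $\C$ carries this number to $-2\cos\theta$. An irreducible pair in $\SL_2(\C)$ is determined up to conjugacy by these three traces. Hence $\psi_{\mathbf x}$ is conjugate to a Galois conjugate of $\varphi$, which proves the claim.

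\subsection{Unequal labels}\label{sbsec:unequal}
We claim that if $x_1,x_2,x_3$ are not all equal, then $\psi_{\mathbf x}$ is not injective. Some special cases are visible in Knapp's list of Fuchsian groups generated by two rotations \cite{Kna68}.

After a cyclic permutation of the generators, we may assume that $x_1\neq x_2$. Put $u_i=\xi^{2x_i}$, and write
\[
\psi_{\mathbf x}(a_i)=\tfrac12(u_i+u_i^{-1})I+\tfrac12(u_i-u_i^{-1})J_i,
\]
where $J_i$ has eigenvalues $1$ and $-1$. Passing to the $k$th power of $a_i$ replaces $u_i$ by $u_i^k$ and leaves $J_i$ unchanged. Thus
\[
\tr\psi_{\mathbf x}(a_1^ka_2^l)
=\tfrac12(u_1^k+u_1^{-k})(u_2^l+u_2^{-l})
+\tfrac14(u_1^k-u_1^{-k})(u_2^l-u_2^{-l})\tr(J_1J_2).
\]
This expression is symmetric in $u_1^k$ and $u_2^l$, and at a root of unity the two eigenvalues can be exchanged by taking powers. Namely, choose $k$ and $l$ with
\[
kx_1\equiv x_2,\qquad lx_2\equiv x_1\pmod p.
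\]
Then $u_1^k=u_2$ and $u_2^l=u_1$, so
\[
\tr\psi_{\mathbf x}(a_1^ka_2^l)=\tr\psi_{\mathbf x}(a_1a_2)=u_3+u_3^{-1}.
\]
The eigenvalues $u_3^{\pm1}$ are distinct $p$th roots of unity. Therefore
\begin{equation}\label{eq:relation}
\psi_{\mathbf x}\bigl((a_1^ka_2^l)^p\bigr)=I.
\end{equation}

It remains to see that $a_1^ka_2^l$ has infinite order in $\Delta$. In the abelianization $(\Z/p)^2$, with basis $a_1,a_2$, every element of finite order maps to a class $(i,0)$, $(0,i)$ or $(i,i)$. Our element maps to $(k,l)$, and both entries are nonzero. If $k\equiv l$, then $x_1^2\equiv x_2^2\pmod p$, which is impossible for distinct labels. This proves the claim.

\subsection{A common kernel}\label{sbsec:common}
We combine these kernels by a commutator argument of the kind used by Long \cite{Lon86}. Let $M$ be the intersection of $[\Delta,\Delta]$ with the kernels of all the finitely many $\psi_{\mathbf x}$ whose labels are not all equal.

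If $L$ is a nontrivial normal subgroup of $\Delta$, then the Zariski closure of $\varphi(L)$ is a noncentral normal subgroup of $\SL_2(\C)$. So $\varphi(L)$ is dense. Two nontrivial normal subgroups $L$ and $L'$ therefore cannot commute, and $1\neq[L,L']\subset L\cap L'$. By Section~\ref{sbsec:unequal} and induction, $M$ is nontrivial. It follows that $\varphi(M)$ is Zariski dense.

Now embed $X$ in $S$. Let $H(X)\subset\PMod(S)$ be the group of mapping classes $w(T_{\alpha_1},T_{\alpha_2})$, where $w$ is a word in the commutator subgroup of the free group of rank two and $w(a_1,a_2)\in M$. Every element of $M$ is represented by such a word. We represent the mapping class by the operator $w(t_{\alpha_1},t_{\alpha_2})$. Since $w$ is a product of commutators, the normalizing scalars $\xi^{-x_i^2}$ cancel, and the operator is the identity on every one-dimensional $W_{\mathbf x}$. When $\partial_0$ has label $2$, we have shown the following.
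\begin{enumerate}
\item[(A)] If $x_1,x_2,x_3$ are not all equal, then $H(X)$ acts as the identity on $W_{\mathbf x}$.
\item[(B)] If $x_1=x_2=x_3$ and $\dim W_{\mathbf x}=2$, then $H(X)$ acts on $W_{\mathbf x}$ through a Zariski dense subgroup of $\SL_2(\C)$.
\end{enumerate}

\section{Trivial action}\label{sec:trivial}

We choose a five-holed sphere $Y\subset S$ with boundary circles $s,y_1,y_2,y_3,y_4$. The circles $s$ and $y_1$ surround $q_1$ and $q_2$, respectively. If $g\geq1$, then $y_2$ and $y_3$ are the two sides of one nonseparating curve. If $g=0$, they surround $q_3$ and $q_4$. The last circle $y_4$ bounds the remaining part $R$ of the surface. By the assumptions on $(g,n)$, either $R$ has positive genus or it contains a marked point.

Two curves $u$ and $v$ cut $Y$ into three pairs of pants, with the dual tree shown in Figure~\ref{fig:tree}. Let $X_1$ be the union of the left and middle pants, and let $X_2$ be the union of the middle and right pants. These four-holed spheres have boundaries
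\[
\partial X_1=s\cup y_1\cup y_2\cup v,
\qquad
\partial X_2=s\cup u\cup y_3\cup y_4.
\]
In each of them we take $\partial_0=s$. Define
\[
C=[H(X_1),H(X_2)]\subset\PMod(S).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=.75cm,line width=.8pt]
\draw (-2.9,.9) node[left]{$y_1$}--(-2,0)--(-2.9,-.9) node[left]{$y_2$};
\draw (2.9,.9) node[right]{$y_4$}--(2,0)--(2.9,-.9) node[right]{$y_3$};
\draw (-2,0)--node[below]{$u$}(0,0)--node[below]{$v$}(2,0);
\draw (0,0)--(0,1.1) node[above]{$s$};
\foreach \x in {-2,0,2}{\fill (\x,0) circle[radius=2pt];}
\end{tikzpicture}
\caption{The pants decomposition of $Y$. Vertices are pairs of pants, and edges are curves.}
\label{fig:tree}
\end{figure}

We now prove that $C\subset\ker\rho_\lambda$. Decompose $V(S,\lambda)$ according to the labels of $y_1,\ldots,y_4,u,v$, and write $[\gamma]$ for the label of a curve $\gamma$ in a given summand. In every summand,
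\[
[s]=2,\qquad [y_1]\neq m,\qquad [y_2]=[y_3].
\]
Let $P_1$ and $P_2$ be the coordinate projections onto the sums of the summands satisfying
\[
[y_1]=[y_2]=[v]
\qquad\text{and}\qquad
[u]=[y_3]=[y_4],
\]
respectively. If a summand satisfies both conditions, then $[u]=[v]=[y_1]\neq m$. By \eqref{eq:loop}, its middle pair of pants is not admissible, so the summand is zero. Hence $P_1P_2=P_2P_1=0$.

Take $h_i\in H(X_i)$, and write the operator representing it as $I+F_i$. This operator preserves the labels on $\partial X_i$, so it commutes with $P_i$. By (A), it is the identity on $\ker P_i$. Thus $F_i=P_iF_iP_i$, and
\[
F_1F_2=F_2F_1=0.
\]
The operators $I+F_1$ and $I+F_2$ therefore commute. Since the commutators $[h_1,h_2]$ generate $C$, we conclude that $C\subset\ker\rho_\lambda$.

\section{Nontriviality}\label{sec:nontrivial}

\subsection{Recoloring}\label{sbsec:recolor}
The subgroup $N_p$ acts trivially for every coloring of the marked points. We detect $C$ using the one label that Section~\ref{sec:trivial} excluded.

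Define a coloring $\lambda'$ as follows. Give $q_1$ the color $p-3$. Give the color $c_p$ to $q_2$, to one marked point of $R$ if there is one, and to $q_3$ and $q_4$ if $g=0$. Give all remaining points the color $0$.

We first record that the triples of labels $(m,m,m)$ and $(m,m,m-1)$ are admissible. Since $p\geq7$, we have $2\leq c_p\leq(p-1)/2$. Let $c$ be the color with label $m$ or $m-1$. Both labels are adjacent to $m$, so $c+c_p\in\{p-3,p-1\}$. The same is true of $2c_p$, so $|c-c_p|\leq2$. This gives $c\leq2c_p$ and $c+2c_p\leq3(p-1)/2\leq2p-4$, as required.

Next, the space of $R$ with the color $c_p$ on $y_4$ is nonzero. To see this, consider the graph dual to a pants decomposition of $R$. If $R$ contains a marked point, put $c_p$ on a path from $y_4$ to the chosen point. Otherwise, put $c_p$ on a cycle and on a path joining $y_4$ to that cycle. Coloring all other edges by $0$ gives an admissible coloring. (If $R$ is a disk with one marked point, there is nothing to check.)

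Fix a nonzero vector in the space of $R$, and give all four circles $y_i$ the label $m$. The three labelings
\[
([u],[v])=(m-1,m),\quad(m,m),\quad(m,m-1)
\]
are admissible. They determine linearly independent vectors $z_1,z_2,z_3\in V(S,\lambda')$, whose span we denote by $Z$.

The vectors $z_1$ and $z_2$ span a copy of $W_{(m,m,m)}$ for $X_1$. By (B), the group $H(X_1)$ acts on this plane with Zariski dense image in $\SL_2(\C)$. By (A), it fixes $z_3$, on which $[v]\neq[y_1]$. In the same way, $H(X_2)$ acts densely on the plane spanned by $z_2$ and $z_3$, and it fixes $z_1$.

Thus both groups preserve $Z$, and the closures of their images are the upper left and lower right copies of $\SL_2(\C)$ in $\SL_3(\C)$. The closure of the image of $C$ is the commutator of these two subgroups \cite[Section~2.4]{Bor91}. This commutator is noncentral, and it is normal in the group that the two subgroups generate, which is $\SL_3(\C)$. Hence it equals $\SL_3(\C)$.

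It follows that $C/(C\cap N_p)$ maps onto a Zariski dense subgroup of $\PGL(Z)$. By the Tits alternative \cite{Tit72}, the latter contains a nonabelian free group, and this lifts to $C/(C\cap N_p)$. By Section~\ref{sec:trivial}, the group $C/(C\cap N_p)$ is a subgroup of $(\ker\rho_\lambda)/N_p$. This proves the first assertion of Theorem~\ref{thm:main}.

\subsection{Multitwists}\label{sbsec:multi}
Suppose that $n$ is even and that every marked point has color $p-3$. Write a multitwist in $\ker\rho_\lambda$ as $\prod_eT_e^{k_e}$, where $e$ runs over the curves of a pants decomposition. These curves are the inner edges of a trivalent graph with $n$ legs. We show that $p$ divides every $k_e$.

Join the legs in pairs by paths, take the sum of these paths modulo $2$, and add every loop edge not yet included. The resulting set $O$ of edges contains all legs and all loops, and it contains zero or two of the half-edges at each vertex. Color the edges in $O$ by $p-3$ and the other edges by $2$. Every vertex then carries $(2,2,2)$ or $(2,p-3,p-3)$, so the coloring is admissible.

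Fix an inner edge $e$, and change its color to $p-5$ if $e\in O$ and to $0$ if $e\notin O$. The new triples at its ends are among
\[
(2,p-5,p-3),\qquad(2,p-5,p-5),\qquad(0,2,2),\qquad(0,p-3,p-3),
\]
all of which are admissible for $p\geq7$. We have found two basis vectors whose colorings differ only on $e$. The eigenvalues of $t_e$ on these vectors differ by a primitive $p$th root of unity. The multitwist acts by a scalar, so $p$ divides $k_e$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{The explicit element}\label{sbsec:explicit}
Finally, we verify Remark~\ref{rmk:explicit}. Take a disk containing exactly the points $q_1,\ldots,q_4$, and let $\partial_3$ be its boundary. Inside it, let $\partial_0$ surround $q_1$, let $\partial_1$ surround $q_3$ and $q_4$, and let $\partial_2$ surround $q_2$. In the resulting four-holed sphere, take $\alpha=\alpha_1$ and $\beta=\alpha_2$.

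For the coloring $\lambda$, we have $x_2=2$ and $x_1\in\{1,3\}$. On a one-dimensional $W_{\mathbf x}$, each twist acts by a $p$th root of unity, so $(t_\alpha^kt_\beta^l)^p=I$. On a two-dimensional $W_{\mathbf x}$, we have $x_1=3$, and the same identity follows from \eqref{eq:relation}. Thus the element lies in $\ker\rho_\lambda$.

Now recolor $q_4$ by $0$, so that $x_1=2$. If there are points outside the disk, color one of them by $p-3$ and the others by $0$. The outside of the disk then admits the label $2$ on $\partial_3$. Indeed, as in Section~\ref{sbsec:recolor}, we may use a path of label $2$ that ends at the chosen point or on a cycle of label $m$. Hence $W_{(2,2,2)}$ occurs, and it has dimension two. By Section~\ref{sbsec:unequal}, the element $a_1^ka_2^l$ has infinite order in $\Delta$. By Section~\ref{sbsec:equal}, its $p$th power does not act on $W_{(2,2,2)}$ by a scalar. Thus $(T_\alpha^kT_\beta^l)^p\notin N_p$.

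\end{document}
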